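\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Theorem}{Theorem}
\newenvironment{Proof}{\begin{trivlist}\item[]\textbf{Proof. }}{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Rev}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
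\newcommand{\by}{\mathbf{y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title{A short proof of homoclinic snaking for contact defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roberts and Sandstede showed that a loop of fronts between a homogeneous oscillation and Turing patterns generates snaking branches of symmetric contact defects, along with traveling defects of arbitrary phase offset. Their argument passes through a Fenichel normal form and an exchange lemma for an ill-posed spatial dynamical system. We give a proof that needs neither. We regard the core of the defect as a finite sequence of rolls, prescribe its wavenumber at both ends, and let the wave speed absorb the difference. This problem is solved by a contraction in $\ell^2$ whose constants do not depend on the number of rolls. The symmetric and the asymmetric defects are then read off from the same scalar equation.
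\end{abstract}

\section{Introduction}

Reaction-diffusion systems near a Turing--Hopf point can support a patch of stationary stripes inside a background that oscillates in time. These patterns are one-dimensional relatives of target and spiral waves, and they are contact defects in the classification of Sandstede and Scheel \cite{SS04}. Tzou et al.\ \cite{Tzou} computed them in the Brusselator and found that they snake: their branches fold back and forth across a narrow parameter interval while the patch gains stripes.

For stationary localized patterns, snaking was traced to heteroclinic tangles by Woods and Champneys \cite{WC}, and the rungs of asymmetric states were found by Burke and Knobloch \cite{BK}. Beck et al.\ \cite{Beck} derived the whole diagram from the bifurcation diagram of fronts. In the absence of a conserved quantity, the wavenumber of the patch varies along the branch and asymmetric states travel; see Burke and Dawes \cite{BD}, and Knobloch and Vielitz \cite{KV} for an analysis of non-conservative perturbations.

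Roberts and Sandstede \cite{RS} extended the theory to contact defects. They straighten the center manifold and the invariant foliations of the Turing patterns, invoke an exchange lemma with differentiable error terms in these coordinates, and solve separate matching problems for symmetric and asymmetric defects. For the first two steps they refer to \cite{Beck}. More recently, Sandstede \cite{S25} replaced the coordinate-dependent hypotheses of \cite{Beck} by a transversality condition for symmetric states of four-dimensional ODEs. His proof also uses the normal form and the associated passage lemma.

\subsection{Main Results}

We reprove the two main theorems of \cite{RS}. Suppose that fronts exist along a loop $\mu=z(s)$, $s\in S^1:=\R/2\pi\Z$, and select the Turing wavenumber $\kappa^*(s)$. In the Brusselator, $\mu$ is the ratio of the diffusion coefficients. Under a transversality condition, the following holds for all large $n$.
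\begin{compactitem}
\item For every $s$ there are a unique standing target defect and a unique standing spiral defect with $n$ rolls. They occur at $\mu=z(s)+\bigo(\rme^{-\eta n})$ and form four snaking branches (Theorem~\ref{t:sym}).
\item For every pair with $z(s_1)=z(s_2)$ and $z'(s_1)z'(s_2)\neq0$, and for every phase offset $\theta$, there is a unique defect with $n$ rolls made from the front $s_1$ and the back $s_2$. Its speed is $\bigo(|\kappa^*(s_2)-\kappa^*(s_1)|/n+\rme^{-\eta n})$ (Theorem~\ref{t:asym}).
\end{compactitem}
Section~\ref{s:compare} compares the hypotheses and conclusions with those of \cite{RS}. One coefficient, which equals one in the normal form of \cite{RS}, is kept general here.

The proof uses linear exponential dichotomies, the Implicit Function Theorem and the contraction principle. It requires no invariant manifold or foliation of the Turing patterns. Several ingredients are borrowed. Prescribing stable data on the left and unstable data on the right goes back to Shilnikov \cite{Shil} and underlies Lin's method \cite{Lin}. Finding orbits by a contraction in a sequence space is Irwin's method \cite{Irwin}, which Chaperon \cite{Chap} developed for correspondences. Our transversality hypothesis is modeled on \cite{S25}, and the use of the speed to connect different wavenumbers is taken from \cite{RS}. What we add is the two-sided boundary condition for the wavenumber and the choice of norm, which together remove the need for an exchange lemma.

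\subsection{Paper Outline}

Section~\ref{s:idea} explains the idea. Section~\ref{s:sd} collects the linear theory, and Section~\ref{s:hyp} contains the assumptions on the fronts and the precise theorems. Section~\ref{s:glue} reduces the existence problem to one scalar equation. The theorems are deduced in Sections~\ref{s:sym} and~\ref{s:asym}, and Section~\ref{s:disc} closes with some remarks.

\section{Intuition and the Geometry of the Core}\label{s:idea}

Record a solution once per roll by its stable part $a_j$, its unstable part $b_j$, and a suitable function $h_j$ of its local wavenumber. In a frame that moves with speed $c$, consecutive records turn out to satisfy
\[
h_{j+1}=h_j+c,\qquad a_{j+1}=Sa_j,\qquad b_j=Sb_{j+1},\qquad \|S\|<1,
\]
up to terms that are quadratic in $v_j=(a_j,b_{j+1},c)$. On a core of $\nu$ rolls we may prescribe $(h_0,a_0)$ and $(h_\nu,b_\nu)$, provided that $c$ is an unknown. Then $c$ is of order $1/\nu$, so the constant sequence $(c,\dots,c)$ has $\ell^2$-norm of order $\nu^{-1/2}$. The whole sequence $v$ is therefore small in $\ell^2$, even if the wavenumber changes by an amount of order one. The quadratic terms are small in $\ell^1$, which is what is needed to sum them in the equation for $h$.

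As $\nu\to\infty$, the speed tends to zero and the two ends of the core decouple. Each end then solves the front problem, and only the requirement that they do so for the same $\mu$ remains.

\section{Spatial Dynamics of Wave Trains and Turing Patterns}\label{s:sd}

We consider $u_t=D(\mu)u_{xx}+f(u;\mu)$ with finitely many components. The matrix $D$ is diagonal and positive, $D$ and $f$ are smooth, and the derivatives of $f$ grow at most polynomially. Smooth means of class $C^k$ for a fixed large $k$. We fix compact intervals $J\subset\R$ and $K\subset(0,\infty)$. All assumptions are made for $(\kappa,\mu)$ in a rectangular neighborhood of $K\times J$, which we shrink when necessary.

\subsection{Wave Trains}

\begin{Hypothesis}[Background Oscillations]\label{h:wt}
There is a smooth family of wave trains $u_\mathrm{wt}(kx-\omega_\mathrm{nl}(k,\mu)t;k,\mu)$ for $k$ near zero, whose profiles have minimal period $2\pi$. Profile and frequency are even in $k$, and $\omega_0(\mu):=\omega_\mathrm{nl}(0,\mu)\neq0$ and $\partial_k^2\omega_\mathrm{nl}(0,\mu)\neq0$.
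\end{Hypothesis}

A contact defect travels with the group velocity of its background. For small $c$ we therefore define $k=k(\mu,c)$ by $\partial_k\omega_\mathrm{nl}(k,\mu)=c$ and set $\omega=\omega_\mathrm{nl}(k,\mu)-ck$. Then $k$ is odd in $c$, $\omega$ is even in $c$, and
\begin{equation}\label{e:komega}
k=\bigo(c),\qquad \omega=\omega_0(\mu)+\bigo(c^2).
\end{equation}

\subsection{Spatial Dynamics}

In the frame with speed $c$ and with $\tau=\omega t$, time-periodic solutions satisfy
\begin{equation}\label{e:ode}
\bu_x=F(\bu;\mu,c):=\big(w,\;D^{-1}(\omega u_\tau-cw-f(u;\mu))\big),\qquad \bu=(u,w)\in X:=H^{1/2}(S^1)\times L^2(S^1).
\end{equation}
This equation commutes with the time shifts $(\Gamma_\alpha\bu)(\tau)=\bu(\tau+\alpha)$. With $\Rev(u,w)=(u,-w)$, the \emph{reflection} $\Rev\bu(-x)$ of a solution with speed $c$ is a solution with speed $-c$.

Put $\Lambda=(1+\omega D^{-1}\partial_\tau)^{1/2}$, $u^\pm=\Lambda u\pm w$ and $G=u+D^{-1}(cw+f(u;\mu))$. A solution on $[0,T]$ is a continuous function with values in $X$ such that
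\begin{equation}\label{e:mild}
u^-(x)=\rme^{-\Lambda x}u^-(0)+\int_0^x\rme^{-\Lambda(x-y)}G\rmd y,\qquad
u^+(x)=\rme^{-\Lambda(T-x)}u^+(T)+\int_x^T\rme^{-\Lambda(y-x)}G\rmd y.
\end{equation}
The map $G:X\to L^2$ is smooth. The symbol of $\Lambda$ lies in the sector $|\arg|\le\pi/4$, and its parameter derivatives are bounded by multiples of its modulus. After rescaling $[0,T]$ to $[0,1]$, \eqref{e:mild} is therefore a smooth equation for $(\bu,T,\mu,c)\in C([0,1],X)\times\R^3$, and the Implicit Function Theorem applies to boundary-value problems for \eqref{e:ode}. Their linearization at a smooth solution is invertible if the corresponding problem for $\by_x=\rmD F\,\by+\bff$ is uniquely solvable for all continuous $\bff$ and all boundary data. (Subtracting a residual in \eqref{e:mild} from $\by$ turns it into such data.)

\subsection{Turing Patterns}

\begin{Hypothesis}[Turing Family]\label{h:tur}
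For $c=0$, \eqref{e:ode} has a smooth family of $\tau$-independent solutions $\bp(\kappa x;\kappa,\mu)$, where $\bp(\varphi)$ has minimal period $2\pi$ and $\Rev\bp(\varphi)=\bp(-\varphi)$. Their only Floquet exponent on the imaginary axis is zero, with algebraic multiplicity two.
\end{Hypothesis}

For each $\mu$ these orbits fill a cylinder $\mathcal{C}(\mu)$ with coordinates $(\varphi,\kappa)$. The center solutions of the variational equation are $\partial_\varphi\bp$ and $x\,\partial_\varphi\bp+\partial_\kappa\bp$. We call a function on a half-line \emph{tame} if it grows more slowly than every exponential. The following two facts from the linear theory \cite{PSS,SS01,SS04} are all we need about the ill-posed equation.

\begin{compactitem}
\item[(D1)] The variational equation about $\bp$ has an exponential trichotomy
\[
X=E^\mathrm{s}(\varphi)\oplus E^\mathrm{u}(\varphi)\oplus\R\,\partial_\varphi\bp\oplus\R\,\partial_\kappa\bp .
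\]
It is $2\pi$-periodic in $\varphi$ and $\Gamma$-invariant, and $\Rev E^\mathrm{s}(0)=E^\mathrm{u}(0)$. The projections and the stable period map are smooth in $(\kappa,\mu)$.
\item[(D2)] Let $\bq$ be a solution with $c=0$ that converges exponentially to a Turing orbit as $x\to\infty$. The variational equation about $\bq$ has an exponential dichotomy on $\R^+$ that separates the tame solutions from exponentially growing ones. In particular, a tame solution with $\by(0)=0$ vanishes. Moreover, given $\bff\in C([0,T],X)$ and $\by_1\in X$, variation of constants gives a solution of $\by_x=\rmD F(\bq)\by+\bff$ on $[0,T]$ for which $\by(T)-\by_1$ is the initial value of a tame homogeneous solution on $[T,\infty)$.
\end{compactitem}

For (D1), note that the equation decouples into temporal Fourier modes and is an $\bigo(|l|^{-1/2})$ perturbation of $u^\pm_x=\pm\Lambda u^\pm$ on the $l$-th mode. Floquet theory handles finitely many modes and roughness handles the rest. Fact (D2) is the roughness theorem of \cite{PSS}, in the form given for time-periodic solutions in \cite{SS01}, applied with a small exponential weight.

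Let $\psi(\varphi)\by$ be the coefficient of $\partial_\kappa\bp$ in the splitting (D1). It is constant along solutions of the variational equation. The Melnikov integral
\[
m(\kappa,\mu):=\frac1{2\pi}\int_0^{2\pi}\psi(\varphi)\,\partial_cF(\bp(\varphi);\mu,0)\rmd\varphi
\]
measures the drift of the wavenumber: on average and to leading order, $\kappa_x=cm$. The next assumption is needed only for traveling defects.

\begin{Hypothesis}[Drift]\label{h:drift}
The function $m$ has no zeros.
\end{Hypothesis}

\section{Set up and Hypotheses}\label{s:hyp}

An \emph{incoming orbit} is a solution of \eqref{e:ode} on $\R^-$ that approaches the wave train with wavenumber $k(\mu,c)$, so that
\begin{equation}\label{e:far}
u(x,\tau)-u_\mathrm{wt}(kx+\sigma\log|x|-\tau-\vartheta;k,\mu)\to0\quad\text{as }x\to-\infty .
\end{equation}
Here $\sigma=\sigma(\mu,c)$ is even in $c$ and is the same for all such orbits, and $\vartheta\in S^1$ is the asymptotic phase \cite{SS04}.

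\begin{Hypothesis}[Fronts]\label{h:front}
There are a smooth map $(z,\kappa^*)$ from $S^1$ into the interior of $J\times K$ and a continuous family of solutions $\bq_s$ on $\R$ with $(\mu,c)=(z(s),0)$ such that
\[
\bq_s(x)-\bp(s+\kappa^*(s)x;\kappa^*(s),z(s))\to0\quad\text{as }x\to\infty,
\]
exponentially and uniformly in $s$. The incoming orbits near the fronts that end on a given $\Gamma$-invariant section are labeled bijectively by $(s,\alpha,\zeta)\in S^1\times S^1\times\Xi$, where $\Xi$ is a Banach space and $\zeta$, $\mu-z(s)$ and $c$ are small. Their endpoint $\bg(s,\alpha,\zeta,\mu,c)$ and their phase $\vartheta$ are smooth. At $(\mu,c)=(z(s),0)$ the label $(s,\alpha,0)$ belongs to $\Gamma_\alpha\bq_s$. The shift $\Gamma_\gamma$ sends the label $(s,\alpha,\zeta)$ to $(s,\alpha+\gamma,\Gamma_\gamma\zeta)$ for an isometric action on $\Xi$.
\end{Hypothesis}

Let $E_s(x_0)\subset X\times\R$ consist of the pairs $(\by(x_0),\dot\mu)$ for which $\by$ is a tame solution of
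\begin{equation}\label{e:var}
\by_x=\rmD F(\bq_s)\by+\dot\mu\,\partial_\mu F(\bq_s)
\end{equation}
on $[x_0,\infty)$. Dots will always denote variations.

\begin{Hypothesis}[Transversality]\label{h:trans}
For each $s$, the derivative of $(\zeta,\mu)\mapsto(\bg(s,0,\zeta,\mu,0),\mu)$ at $(0,z(s))$ maps $\Xi\times\R$ bijectively onto a complement of $E_s(0)$ in $X\times\R$.
\end{Hypothesis}

As in \cite{RS}, uniqueness refers to solutions near the cycle of front and back. In the next definition, $\delta_0$ is fixed sufficiently small and then $R$ sufficiently large, independently of $n$.

\begin{Definition}\label{d:def}
Let $n\in\N$, $s_\pm\in\R$ and $\alpha_\pm\in S^1$. A solution $\bu$ of \eqref{e:ode} on $\R$ is an \textbf{$n$-roll defect} with ends $(s_\pm,\alpha_\pm)$ and core width $L$ if the following hold, with $\bu_-(x)=\bu(x-L)$ and $\bu_+(x)=\Rev\bu(L-x)$.
\begin{compactenum}[(a)]
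\item On $\R^-$, the functions $\bu_\pm$ are incoming orbits for the speeds $\mp c$ with labels $(s_\pm,\alpha_\pm,\zeta_\pm)$, and $|\zeta_\pm|$, $|\mu-z(s_\pm)|$ and $|c|$ are less than $\delta_0$.
\item On $[0,R]$ we have $|\bu_\pm-\Gamma_{\alpha_\pm}\bq_{s_\pm}|<\delta_0$.
\item For $|x|\le L-R$, the solution is within $\delta_0$ of $\mathcal{C}(\mu)$. Across this interval, the phase $\varphi$ of the nearest point increases by $2\pi n-\sum_\pm(s_\pm+\kappa^*(s_\pm)R)$, up to an error less than one.
\end{compactenum}
\end{Definition}

Such a solution is a contact defect by our choice of $k$ and $\omega$. The definition centers it in space. By \eqref{e:far}, the phase difference between its two far fields is
\begin{equation}\label{e:theta}
\theta=\vartheta_+-\vartheta_-+2kL,
\end{equation}
where $\vartheta_\pm$ are the asymptotic phases of $\bu_\pm$.

\begin{Theorem}[Symmetric Contact Defects]\label{t:sym}
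Assume Hypotheses~\ref{h:wt}, \ref{h:tur}, \ref{h:front} and~\ref{h:trans}. There are $N,\eta>0$ with the following property. For $n\ge N$, $s\in[0,2\pi]$ and $\theta\in\{0,\pi\}$, there is a standing $n$-roll defect with $s_\pm=s$ and $\bu(-x)=\Gamma_\theta\Rev\bu(x)$, unique up to time shifts. It has frequency $\omega_0(\mu)$ and phase difference $\theta$. Uniformly in $s$,
\[
\mu=z(s)+\bigo(\rme^{-\eta n}),\qquad L=\frac{\pi n-s}{\kappa^*(s)}+\bigo(\rme^{-\eta n}),
\]
and $\bu(x)=\bp(\pi n+\kappa^*(s)x;\kappa^*(s),z(s))+\bigo(\rme^{-\eta n})$ on bounded intervals. For each $\theta$ and each parity of $n$, these defects form one unbounded curve.
\end{Theorem}

\begin{Theorem}[Asymmetric Contact Defects]\label{t:asym}
Assume in addition Hypothesis~\ref{h:drift}. Let $s_1,s_2\in[0,2\pi]$ satisfy $z(s_1)=z(s_2)$ and $z'(s_1)z'(s_2)\neq0$. Put $\mu=z(s_1)$, $\kappa_i=\kappa^*(s_i)$, $\Delta\kappa=\kappa_2-\kappa_1$ and
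\begin{equation}\label{e:mean}
I=\int_{\kappa_1}^{\kappa_2}\frac{\mathrm{d}\kappa}{m(\kappa,\mu)},\qquad
\bar\kappa=\frac1I\int_{\kappa_1}^{\kappa_2}\frac{\kappa\rmd\kappa}{m(\kappa,\mu)}\qquad(\bar\kappa=\kappa_1\text{ if }\Delta\kappa=0).
\end{equation}
There are $N,\eta>0$ with the following property. For $n\ge N$ and $\theta\in S^1$, there is an $n$-roll defect at the parameter value $\mu$ with $(s_-,s_+)$ near $(s_1,s_2)$ and phase difference $\theta$, unique up to time shifts. It satisfies
\[
L=\frac{2\pi n-s_1-s_2}{2\bar\kappa}+\bigo(|\Delta\kappa|+\rme^{-\eta n}),\qquad
c=\frac{I}{2L}+\bigo\Big(\frac{|\Delta\kappa|}{n^2}+\rme^{-\eta n}\Big),
\]
as well as $k=\bigo(c)$ and $\omega=\omega_0(\mu)+\bigo(c^2)$. The same holds if $s_-=s_1$ is prescribed in place of $\mu$, and then $\mu=z(s_1)+\bigo(|\Delta\kappa|/n+\rme^{-\eta n})$. All constants are uniform in $\theta$ and on compact sets of admissible pairs.
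\end{Theorem}

\subsection{Relation to the Statements of Roberts and Sandstede}\label{s:compare}

\paragraph{Hypotheses.} Hypotheses~\ref{h:wt} and~\ref{h:tur} are contained in Hypotheses~4.3 and~4.4 of \cite{RS}. Hypothesis~\ref{h:front} is their Hypothesis~4.7 on the center-unstable manifold of the background. In their coordinates, the section is $\Sigma^\mathrm{s}$ and the labels are $s=\varphi$, $\alpha=\theta^\mathrm{s}$ and $\zeta=(\kappa-\kappa^*(\varphi),v^\mathrm{uu})$. As there, it is understood that the fronts approach the background along its center direction, so that nearby orbits of this manifold converge as well.

The phase $\vartheta$ is then smooth. Indeed, it is constant on the strong unstable fibers of the background. On the center manifold of the background the flow has the form $\phi_x=k+y$, $y_x=-y^2/\sigma+\bigo(y^3)$ \cite{DSSS,SS04}, and integration gives $-\vartheta=\phi+\sigma\log|y|$ plus a smooth function of $y$. We use $\vartheta$ only to evaluate \eqref{e:theta}.

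The space $E_s(0)$ is the tangent space of the center-stable manifolds of the Turing family with $\mu$ appended, which is the set $\{v^\mathrm{u}=v^\mathrm{uu}=0\}$ in \cite{RS}. Hypothesis~\ref{h:trans} thus says that $(\kappa,v^\mathrm{uu},\mu)\mapsto(g^\mathrm{u},v^\mathrm{uu})$ has an invertible derivative. This is the invertibility of $\rmD_{\mu,\kappa}g^\mathrm{u}$ in their Hypothesis~4.8. Finally, their normal form contains the equation $\kappa_x=c$, which presupposes Hypothesis~\ref{h:drift} and amounts to $m\equiv1$.

\paragraph{Conclusions.} Writing $\pi n=2\pi n'+\varphi_0$ with $\varphi_0\in\{0,\pi\}$ turns Theorem~\ref{t:sym} into Theorems~1 and~3 of \cite{RS}. For $m\equiv1$ we have $I=\Delta\kappa$ and $2\bar\kappa=\kappa_1+\kappa_2$, and Theorem~\ref{t:asym} becomes their Theorem~4. In general $m$ must appear in the formulas: multiplying $D$ and $f$ by a constant multiplies $c$ by that constant and changes neither $L$ nor $\Delta\kappa$.

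Their introductory Theorem~2 is worded more strongly than their Theorem~4 in three respects. Its claim that $\mu$ is exponentially close to $z(s_1)$ is covered by Theorem~\ref{t:asym}. It also writes $k=\bigo(c^2)$, whereas $k=c/\partial_k^2\omega_\mathrm{nl}(0,\mu)+\bigo(c^3)$, and it chooses $N$ before the pair $(s_1,s_2)$. On these two points we follow their Theorem~4, which is the statement proved there.

\section{Gluing Fronts and Backs}\label{s:glue}

Throughout this section we assume all five hypotheses. Constants $C$ are independent of the number of rolls, and $\eta>0$ is decreased when necessary.

\subsection{One Roll}

We measure the wavenumber by $h=\int^\kappa\frac{\kappa\rmd\kappa}{2\pi m(\kappa,\mu)}$, which is strictly monotone in $\kappa$, and we use $h$ and $\kappa$ interchangeably.

\begin{Lemma}\label{l:roll}
There is a hypersurface $\Pi(\mu)$, transverse to the Turing orbits at $\varphi=0$, with smooth $\Gamma$-equivariant coordinates $\bP(\kappa,a,b;\mu,c)$, where $a,b$ are small elements of a Hilbert space $Y$ and
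\[
\Rev\bP(\kappa,a,b;\mu,c)=\bP(\kappa,b,a;\mu,-c),
\]
such that the following holds. For each $\kappa$ and each small $v=(a,b',c)$, exactly one solution close to one period of $\bp(\kappa x)$ runs from a point $(\kappa,a,b)$ of $\Pi$ to a point $(\kappa',a',b')$ of $\Pi$. It depends smoothly on $(h,v,\mu)$, and so does its length $T(h,v)$. We have $T(h,0)=2\pi/\kappa$ and
\begin{equation}\label{e:step}
h'=h+c+H(h,v),\qquad a'=S(h)a+A(h,v),\qquad b=S(h)b'+B(h,v),
\end{equation}
where $\|S\|\le\rho<1$, and $(H,A,B)$ and its first $v$-derivative vanish at $v=0$. The dependence on $\mu$ is suppressed.
\end{Lemma}

\begin{Proof}
Let $Y$ be the space $E^\mathrm{s}(0)$ at one parameter value. Transport along rays in the parameter rectangle \cite[II.4.2]{Kato} gives smooth equivariant isomorphisms $W(\kappa,\mu):Y\to E^\mathrm{s}(0)$. Let $S$ be the stable period map pulled back by $W$, and choose $\rho<1$ larger than all its spectral radii. The operator $Q=\sum_{j\ge0}\rho^{-2j}(S^j)^*S^j$ satisfies $S^*QS\le\rho^2Q$, so replacing $W$ by $WQ^{-1/2}$ gives $\|S\|\le\rho$. Set
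\[
\bP(\kappa,a,b;\mu,c)=\bp(0;\kappa,\mu)+W(a+ca_*)+\Rev W(b-ca_*),
\]
with a $\Gamma$-invariant vector $a_*(\kappa,\mu)\in Y$ to be chosen.

We solve \eqref{e:mild} with these boundary conditions for $(\bu,T,b,\kappa',a')$. At $v=0$ the Turing orbit is a solution. The linearized problem prescribes the stable and center components of $\by$ on the left and its unstable component on the right, so it is uniquely solvable by (D1). The remaining components determine $\dot b$ and $(\dot T,\dot\kappa',\dot a')$. Hence the Implicit Function Theorem applies.

The linearized problem also gives
\[
\dot\kappa'=\frac{2\pi m}{\kappa}\,\dot c,\qquad \dot a'=S\dot a+\big(e_*-(1-S)a_*\big)\dot c,
\]
where $e_*$ is the stable component produced over one period by the $\tau$-independent forcing $\partial_cF$. The choice $a_*=(1-S)^{-1}e_*$ yields the first two equations in \eqref{e:step}. The third is the second one applied to the reflected solution.
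\end{Proof}

A \emph{chain} is a sequence $(h_j,a_j,b_j)$ in which consecutive terms satisfy \eqref{e:step} with a common $c$. We write $v_j=(a_j,b_{j+1},c)$ and $T_j=T(h_j,v_j)$. Chains concatenate to solutions of \eqref{e:ode}.

Conversely, every solution that stays close enough to $\mathcal{C}(\mu)$, with $c$ small, gives a chain. Its time average solves the steady-state ODE up to a small error, so during each turn the solution follows one Turing orbit closely. Since $E^\mathrm{s}\oplus E^\mathrm{u}$ contains all functions with mean zero, membership in $\Pi$ depends only on this average. The solution therefore crosses $\Pi$ exactly once per turn.

\subsection{The Core}

\begin{Lemma}\label{l:core}
For small $r>0$ there is a $\delta>0$ such that the following holds for all data $d=(\kappa,a)$ and $d_\pm=(\kappa_\pm,a_\pm)$ with $|a|,|a_\pm|<\delta$.
\begin{compactenum}[(i)]
\item There is a unique infinite chain with $c=0$, $(\kappa_0,a_0)=d$ and $\|v\|_{\ell^2}\le r$. It is smooth in $(d,\mu)$ with values $(h,v)\in\ell^\infty\times\ell^2$, and $|v_j|+|h_j-\chi|\le C\rme^{-\eta j}$ for some $\chi=\chi(d,\mu)$. We write $b_0=\beta(d,\mu)$.
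\item For each large $\nu$ there are a unique $c$ and a unique chain of $\nu$ steps with $(\kappa_0,a_0)=d_-$, $(\kappa_\nu,b_\nu)=d_+$ and $\sup_j|v_j|\le r$.
\item Mark the infinite chains with data $d_\pm$ by $\pm$, and put $\hat c=(\chi_+-\chi_-)/\nu$ and $\epsilon=|\hat c|+\rme^{-\eta\nu}$. The chain in (ii) differs uniformly by $\bigo(\epsilon)$ from the sequence
\begin{equation}\label{e:approx}
(h_j^-+j\hat c,\;a_j^-,\;b_j^-)\quad(j\le\nu/2),\qquad
(h^+_{\nu-j}-(\nu-j)\hat c,\;b^+_{\nu-j},\;a^+_{\nu-j})\quad(j>\nu/2).
\end{equation}
Moreover, $\nu c=\chi_+-\chi_-+\bigo(\epsilon)$. If $\bar T$ is the mean of $T(\cdot,0)$ between $\chi_-$ and $\chi_+$, then
\begin{equation}\label{e:length}
\sum_{j<\nu}T_j=\nu\bar T+\sum_\pm\sum_{j<\nu/2}\big(T_j^\pm-T(\chi_\pm,0)\big)+\bigo(\nu\epsilon).
\end{equation}
\item As $\nu\to\infty$, the quantities $b_0$, $a_\nu$, $\nu c$ and $\nu^{-1}\sum T_j$ converge in $C^1$, as functions of $(d_-,d_+,\mu)$, to $\beta(d_-,\mu)$, $\beta(d_+,\mu)$, $\chi_+-\chi_-$ and $\bar T$.
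\end{compactenum}
\end{Lemma}

\begin{Proof}
\emph{The contraction.} We give $(h,v)=(h_j,v_j)_{0\le j<\nu}$ the norm $\max(\|h\|_{\ell^\infty},\|v\|_{\ell^2})$. Note that $c$ is counted $\nu$ times in $\|v\|$. Let $h_\pm$ correspond to $\kappa_\pm$, and write $H_j=H(h_j,v_j)$ and similarly $A_j,B_j$. The chains with the boundary data in (ii) are the fixed points of the map $\mathcal{T}:(h,v)\mapsto(\tilde h,\tilde v)$ given by
\begin{align*}
\tilde c&=\frac1\nu\Big(h_+-h_--\sum_{i<\nu}H_i\Big),&
\tilde a_0&=a_-,&\tilde a_{j+1}&=S(h_j)a_j+A_j,\\
\tilde h_j&=h_-+j\tilde c+\sum_{i<j}H_i,&
\tilde b_\nu&=a_+,&\tilde b_j&=S(h_j)b_{j+1}+B_j .
\end{align*}
Consider the convex set on which $\|v\|\le r$ and all $h_j$ lie in a closed interval slightly larger than the range of the data. The remainders are quadratic in $v_j$. By the Cauchy--Schwarz inequality, the sequence $(H_j,A_j,B_j)$ therefore has $\ell^1$-norm at most $Cr^2$ and Lipschitz constant at most $Cr$ as a map into $\ell^1$. Hence $\mathcal{T}$ has Lipschitz constant at most $\rho+Cr<1$. Each $\tilde h_j$ lies within $Cr^2$ of the segment between $h_-$ and $h_+$, and
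\begin{equation}\label{e:bound}
\|\tilde v\|\le(\rho+Cr)\|v\|+|a_-|+|a_+|+C\nu^{-1/2}.
\end{equation}
Thus $\mathcal{T}$ maps the set into its interior if $\delta$ is small and $\nu$ is large, and it has a unique fixed point there.

Inequality \eqref{e:bound} needs only $\sup|v_j|\le r$, because then $\nu^{-1/2}\sum|H_i|\le C\nu^{-1/2}\|v\|^2\le Cr\|v\|$. Every chain as in (ii) consequently has $\|v\|\le r$. This proves (ii).

For (i), use the same map with $\nu=\infty$ and $\tilde c=0$, omitting the condition at the right end. The bound \eqref{e:bound}, applied to the tail $V_j=\sum_{i\ge j}|v_i|^2$, gives $V_j\le C|a_j|^2\le C(V_j-V_{j+1})$. Hence $V_j$ decays geometrically, and so does $h_{j+1}-h_j=H_j$.

\emph{The estimates.} The sequence \eqref{e:approx} with $c=\hat c$ satisfies the boundary conditions and lies in our set. Its two halves are exact chains when $\hat c$ is replaced by zero. It therefore violates \eqref{e:step} by $\bigo(\hat c^2+(j+1)\rme^{-\eta j}|\hat c|)$ at distance $j$ from the nearer end, and by a further $\bigo(\rme^{-\eta\nu})$ at the middle step. Since $\nu\hat c$ is bounded, these errors sum to $\bigo(\epsilon)$. So $\mathcal{T}$ moves the sequence by $\bigo(\epsilon)$, and the fixed point lies within $\bigo(\epsilon)$ of it. The formula for $\tilde c$ now gives $\nu(c-\hat c)=\bigo(\epsilon)$.

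On the left half, the boundedness of $j\rme^{-\eta j}$ gives
\[
T_j=T(h_j^-+j\hat c,v_j^-)+\bigo(\epsilon)=T(\chi_-+j\hat c,0)+T_j^--T(\chi_-,0)+\bigo(\epsilon),
\]
and the right half is analogous. The terms $T(\chi_-+j\hat c,0)$ form a Riemann sum equal to $\nu\bar T+\bigo(\nu|\hat c|)$. This proves (iii).

\emph{Derivatives.} The derivatives of $\mathcal{T}$ up to order two, with respect to $(h,v)$ and the data, are bounded independently of $\nu$. Indeed, every term in a derivative of $(H_j,A_j,B_j)$ contains two factors from $v_j$ and its variations, so it is summable. Likewise, every term in a derivative of $S(h_j)a_j$ or $S(h_j)b_{j+1}$ contains one such factor, so it is square summable. The fixed point, and with it the four quantities in (iv), are therefore bounded in $C^2$ uniformly in $\nu$. They converge uniformly by (iii). Landau's inequality $|\rmD g|\le\frac2t\sup|g|+\frac t2\sup|\rmD^2g|$, valid at distance $t$ from the boundary, gives convergence in $C^1$ on a slightly smaller domain.
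\end{Proof}

\subsection{The Ends}

Let $s\in[-1,2\pi+1]$ and fix a large integer $n_0$. The front $\Gamma_\alpha\bq_s$ crosses $\Pi$ at the points
\begin{equation}\label{e:cross}
x_j=\frac{2\pi(n_0+j)-s}{\kappa^*(s)}+\bigo(\rme^{-\eta j}),\qquad j\ge0 .
\end{equation}
For $n_0$ large, these crossings form one of the infinite chains in Lemma~\ref{l:core}(i), with $\chi=h(\kappa^*(s),z(s))$. In particular, $b_0=\beta(d,z(s))$ along the front. We allow a small defect $\xi$ in this relation.

\begin{Lemma}\label{l:end}
For all $(s,\alpha)$ and all small $(\xi,c)\in Y\times\R$, the problem
\[
\bu\text{ solves \eqref{e:ode} on }[0,T],\qquad
\bu(0)=\bg(s,\alpha,\zeta,\mu,c),\qquad
\bu(T)=\bP(d,\beta(d,\mu)+\xi;\mu,c)
\]
has a unique solution $(\bu,T,\zeta,d,\mu)$ near the one given by $\Gamma_\alpha\bq_s$ on $[0,x_0]$. It is smooth in $(s,\alpha,\xi,c)$. Its last component $\mu=Z(s,\alpha,\xi,c)$ satisfies $Z(s,\alpha,0,0)=z(s)$.
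\end{Lemma}

\begin{Proof}
By compactness and equivariance, it suffices to invert the linearization at $\bq=\bq_s$. Put $\bP_\infty(d,\mu)=\bP(d,\beta(d,\mu);\mu,0)$. We claim that
\begin{equation}\label{e:tangent}
E_s(x_0)=\big\{\big(\rmD\bP_\infty(\dot d,\dot\mu)-\dot T\,\bq_x(x_0),\;\dot\mu\big)\big\},
\end{equation}
where $(\dot d,\dot\mu,\dot T)$ is arbitrary. Differentiating the solutions that belong to infinite chains gives solutions of \eqref{e:var} that grow at most linearly, and $\bq_x$ is a bounded solution. This proves one inclusion.

For the other, take a tame solution. After subtracting one of those just found, we may assume that $\dot\mu=0$ and that it is tangent to $\Pi$ at $x_0$ with $\dot h_0=\dot a_0=0$. Projecting it onto $\Pi$ along $\bq_x$ at the points $x_j$ gives a subexponential solution of the linearization of \eqref{e:step}. With $M_j=\max(|\dot h_j|,|\dot a_j|,|\dot b_{j+1}|)$ and $\lambda=\rho+Cr$, it satisfies
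\[
|\dot b_j|\le\lambda M_j,\qquad|\dot a_{j+1}|\le\lambda M_j,\qquad|\dot h_{j+1}|\le|\dot h_j|+CrM_j,
\]
and we may assume that $\lambda+Cr<1$. Suppose that $\dot b_j\ne0$ and $|\dot b_j|\ge|\dot h_j|,|\dot a_j|$. Then $M_j=|\dot b_{j+1}|\ge|\dot b_j|/\lambda$, and the same inequalities hold at $j+1$. So $\dot b_0\neq0$ would force exponential growth. Hence $\dot b_0=0$, which proves \eqref{e:tangent}.

Since $\bq_x$ is transverse to $\Pi$, an element of $E_s(x_0)$ determines $(\dot d,\dot T)$. The linearized problem thus asks for $(\by,\dot\zeta,\dot\mu)$ such that $\by$ solves \eqref{e:var} on $[0,x_0]$ with a forcing $\bff$, and
\[
\by(0)=\rmD_{\zeta,\mu}\bg\,(\dot\zeta,\dot\mu)+\by_0,\qquad(\by(x_0)-\by_1,\dot\mu)\in E_s(x_0),
\]
for given $(\bff,\by_0,\by_1)$. Subtracting the particular solution from (D2) reduces this to the case $\bff=0$, $\by_1=0$. The second condition then says that $\by$ continues to a tame solution. By Hypothesis~\ref{h:trans}, exactly one $(\dot\zeta,\dot\mu)$ puts $(\by(0),\dot\mu)$ in $E_s(0)$, and $\by$ is determined by (D2).
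\end{Proof}

\subsection{Matching}

\begin{Proposition}\label{p:red}
For large $n$ there are $C^1$ functions $Z^n_\pm$ and $\theta^n$ of $(s_\pm,\alpha_\pm)$, with $s_\pm\in[-1,2\pi+1]$, such that
\[
Z_\pm^n\to z(s_\pm),\qquad\theta^n\to\alpha_+-\alpha_-+\Theta(s_-,s_+)\qquad\text{in $C^1$ as }n\to\infty
\]
for some function $\Theta$, and the following holds. An $n$-roll defect with ends $(s_\pm,\alpha_\pm)$ exists if and only if
\begin{equation}\label{e:bif}
Z^n_-=Z^n_+ .
\end{equation}
It is then unique, and it has parameter $\mu=Z^n_\pm$ and phase difference $\theta^n$. Let $\epsilon_n=|\kappa^*(s_+)-\kappa^*(s_-)|/n+\rme^{-\eta n}$, and define $I$ and $\bar\kappa$ by \eqref{e:mean} with limits $\kappa^*(s_-)$ and $\kappa^*(s_+)$. Then
\begin{equation}\label{e:est}
\mu=z(s_\pm)+\bigo(\epsilon_n),\qquad
2L=\frac{2\pi n-s_--s_+}{\bar\kappa}+\bigo(n\epsilon_n),\qquad
2Lc=I+\bigo(\epsilon_n).
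\end{equation}
\end{Proposition}

\begin{Proof}
Let $\nu=n-2n_0$. Given small $(\xi_-,\xi_+,c)$, let $d_\pm$, $T_\pm$ and $Z_\pm$ be the values from Lemma~\ref{l:end} at $(s_\pm,\alpha_\pm,\xi_\pm,\mp c)$, and put $\mu=\frac12(Z_-+Z_+)$. Let $b_0$, $a_\nu$ and $c_\nu$ belong to the chain of Lemma~\ref{l:core}(ii) with data $(d_-,d_+,\mu)$. Consider the system
\begin{equation}\label{e:match}
\xi_-=b_0-\beta(d_-,\mu),\qquad\xi_+=a_\nu-\beta(d_+,\mu),\qquad c=c_\nu .
\end{equation}
By Lemma~\ref{l:core}(iv), its right-hand side tends to zero in $C^1$. It therefore has a unique solution in a fixed small ball, and this solution tends to zero in $C^1$ as a function of $(s_\pm,\alpha_\pm)$.

Let $Z^n_\pm$ be the resulting values of $Z_\pm$. Put $2L=T_-+T_++\sum T_j$ and define $\theta^n$ by \eqref{e:theta}. Then $Z^n_\pm\to z(s_\pm)$ and $\vartheta_\pm\to\alpha_\pm+\vartheta(s_\pm,0,0,z(s_\pm),0)$ in $C^1$. By Lemma~\ref{l:core}(iv), $2kL=(k/c)(\nu c)(2L/\nu)$ also converges in $C^1$. Its limit does not depend on $\alpha_\pm$, because $\chi$ is $\Gamma$-invariant.

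If \eqref{e:bif} holds, then \eqref{e:match} says that the left end, the chain and the reflected right end fit together. With the two incoming orbits they form a solution on $\R$. By \eqref{e:approx}, it meets Definition~\ref{d:def} for large $n$. Conversely, cut an $n$-roll defect at the two crossings of $\Pi$ that correspond to $x_0$. For small $\delta_0$, the outer pieces are those of Lemma~\ref{l:end} and the middle piece is the chain of Lemma~\ref{l:core}(ii). Hence \eqref{e:match} and \eqref{e:bif} hold, and the defect is unique.

It remains to prove \eqref{e:est}. Let $\omega_*=|\xi_-|+|\xi_+|+|c|$. By Lemma~\ref{l:end}, $(d_\pm,T_\pm,\mu)$ differs by $\bigo(\omega_*)$ from its value at the front $\Gamma_{\alpha_\pm}\bq_{s_\pm}$. Thus $\chi_\pm=h(\kappa^*(s_\pm),\mu)+\bigo(\omega_*)$, and Lemma~\ref{l:core}(iii) gives $\omega_*\le C\epsilon\le C(\epsilon_n+\omega_*/n)$. So $\omega_*$ and $\epsilon$ are $\bigo(\epsilon_n)$, which proves the first estimate.

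By the definition of $h$, we have $(\chi_+-\chi_-)\bar T=I+\bigo(\epsilon_n)$ and $\bar T=2\pi/\bar\kappa+\bigo(\epsilon_n)$. By Lemma~\ref{l:core}(i), each $T_j^\pm$ is within $\bigo(\epsilon_n)$ of the corresponding value $x_{j+1}-x_j$ of the front. Hence \eqref{e:length} and \eqref{e:cross} give
\[
2L=\frac{2\pi\nu}{\bar\kappa}+\sum_\pm\frac{2\pi n_0-s_\pm}{\kappa^*(s_\pm)}+\bigo(n\epsilon_n).
\]
Since $\kappa^*(s_\pm)-\bar\kappa=\bigo(n\epsilon_n)$, this is the second estimate. Finally, $2L=\nu\bar T+\bigo(1)$ and $\nu c=\chi_+-\chi_-+\bigo(\epsilon_n)$ give the third.
\end{Proof}

\section{Proof of Theorem~\ref{t:sym}}\label{s:sym}

We first dispense with Hypothesis~\ref{h:drift}. For $c=0$, Lemma~\ref{l:roll} holds without it, with $h=\kappa$ and $a_*=0$. Standing defects involve no other speed, so we may redefine the steps for $c\ne0$. We declare $(\kappa,a,b)\to(\kappa',a',b')$ to be a step with speed $c$ if
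\[
(\kappa+c/2,a,b)\to(\kappa'-c/2,a',b')
\]
is a true step with speed zero. This relation has the form \eqref{e:step} and the same symmetries as before. Lemmas~\ref{l:core} and~\ref{l:end} and the solution of \eqref{e:match} use nothing else about the steps with $c\neq0$. Proposition~\ref{p:red} therefore remains valid for solutions with $c=0$.

Take $s_\pm=s$, $\alpha_-=0$ and $\alpha_+=\theta\in\{0,\pi\}$. Reflection followed by $\Gamma_\theta$ preserves these ends. Hence
\[
(\xi_-,\xi_+,c)\mapsto(\Gamma_\theta\xi_+,\Gamma_\theta\xi_-,-c)
\]
maps solutions of \eqref{e:match} to solutions. Uniqueness gives $c=0$ and $\xi_+=\Gamma_\theta\xi_-$, and so \eqref{e:bif} holds. The resulting defect is symmetric by uniqueness, and its phase difference is $\theta$ by \eqref{e:theta}. Conversely, every standing defect with this symmetry and with $s_\pm=s$ has these ends after a time shift.

Here $\epsilon_n=\rme^{-\eta n}$, so \eqref{e:est} gives the expansions of $\mu$ and $L$. By symmetry, $x=0$ is the midpoint of the chain. It is a crossing of $\Pi$ if $n$ is even and the middle of a roll if $n$ is odd. The expansion of $\bu$ now follows from \eqref{e:approx} and Lemma~\ref{l:roll}. By Definition~\ref{d:def}, the pairs $(n,s)=(n,0)$ and $(n+2,2\pi)$ describe the same defect, so the arcs with fixed $\theta$ and fixed parity of $n$ join into one curve. \hfill$\blacksquare$

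\section{Proof of Theorem~\ref{t:asym}}\label{s:asym}

We fix the time shift by $\alpha_-=0$ and solve $Z^n_-=Z^n_+=\mu$. In the limit $n\to\infty$ these equations become $z(s_-)=z(s_+)=\mu$, and $(s_1,s_2)$ is a nondegenerate solution. For large $n$ there is therefore a unique solution $s_\pm(\alpha_+)$ in a fixed neighborhood of $(s_1,s_2)$, and it converges to $(s_1,s_2)$ in $C^1(S^1)$.

Along this solution, $\theta^n$ converges in $C^1$ to the rotation $\alpha_+\mapsto\alpha_++\Theta(s_1,s_2)$. It is thus a diffeomorphism of $S^1$ for large $n$, and every phase difference occurs exactly once.

Put $\varsigma=|s_--s_1|+|s_+-s_2|$. The first estimate in \eqref{e:est} and $z'(s_i)\neq0$ give $\varsigma\le C\epsilon_n\le C(|\Delta\kappa|/n+\varsigma/n+\rme^{-\eta n})$. Hence $\varsigma$ and $\epsilon_n$ are $\bigo(|\Delta\kappa|/n+\rme^{-\eta n})$, and we may replace $s_\pm$ by $s_1,s_2$ in \eqref{e:est}. This gives the expansions of $L$ and $c$, while those of $k$ and $\omega$ are \eqref{e:komega}. If $s_-=s_1$ is prescribed, we solve \eqref{e:bif} for $s_+$ and argue in the same way. The constants depend on the pair only through a lower bound for $|z'(s_1)|$ and $|z'(s_2)|$. \hfill$\blacksquare$

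\section{Discussion}\label{s:disc}

\paragraph{Assumptions that are not needed.} The proof does not distinguish weak from strong hyperbolic directions, so the conditions in \cite{RS} on the leading Floquet exponents of the Turing patterns play no role. The same is true of the uniqueness of the extrema of $z$ and of the separate condition on $\rmD_{\varphi,\kappa}g^\mathrm{u}$. The section at which the fronts are described need not be close to the Turing family.

\paragraph{Folds.} Proposition~\ref{p:red} also holds where $z'$ vanishes, so \eqref{e:bif} governs how the asymmetric families meet the symmetric branches. We have not analyzed these bifurcations.

\paragraph{Verifying the hypotheses.} Like those of \cite{RS}, our results assume the loop of fronts and the structure of the incoming orbits. We do not verify these assumptions for the Brusselator or any other model.

\end{document}
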